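\documentclass[prd,twocolumn,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Universality of vector-meson couplings to all orders\\ and the status of the KSRF relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider any number of vector mesons of equal mass, coupled to arbitrary scalars and fermions, with no internal symmetry assumed. Renormalizability in the sense of effective field theory is shown to make the Jacobi identity of the self-couplings equivalent to the universality of all matter couplings. Both hold for three vector mesons, for the adjoint multiplet of any simple group, and whenever the vector sector is also consistent on its own. In a flavor-symmetric theory with gauge-invariant higher-dimensional terms, universality receives no correction at any loop order. The Kawarabayashi-Suzuki-Riazuddin-Fayyazuddin relation, however, does not follow: we construct a chiral theory of pions, nucleons, and $\rho$ mesons which is renormalizable and universal to all orders for every $M^2/(g^2F_\pi^2)>1$.
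\end{abstract}
\maketitle

The idea that the $\rho$ meson couples to all hadrons with the same strength goes back to Sakurai \cite{Sakurai}. In chiral Lagrangians this universality is tied to the Kawarabayashi-Suzuki-Riazuddin-Fayyazuddin (KSRF) relation $M^2=2g^2F_\pi^2$ among the $\rho$ mass, its coupling, and the pion-decay constant \cite{KSRF}. Chiral symmetry alone implies neither \cite{Weinberg}. In the hidden local symmetry approach both correspond to one value of a free parameter \cite{BKY}, and that model has been renormalized with the parameter left arbitrary \cite{HKY,Tanabashi}. Lie-algebra relations among the couplings of massive vector bosons do follow from tree-level unitarity at high energies \cite{CLT}, but an effective field theory (EFT) need not have this property.

Djukanovic, Schindler, Gegelia, Japaridze, and Scherer \cite{DSGJS} proposed to use renormalization instead. They assumed a Yang-Mills self-interaction with coupling $g=g_{\rho NN}$, obtained $g_{\rho\pi\pi}=g+O(\hbar)$ from the one-loop three-point functions, and inferred the KSRF relation. The existence of a consistent chiral EFT of this kind was left open. The Yang-Mills form was later derived for three vector fields with a U(1) symmetry \cite{DGS,Gegelia} and for an SU(3) octet \cite{Octet}. Universal couplings were found for a fermion doublet \cite{Gegelia} and for the baryon octet \cite{UKS}, and a vector triplet with one scalar was studied in Ref.~\cite{DGM}. Each of these derivations is a one-loop calculation for specific multiplets. In the opposite direction, Gegelia and Japaridze showed that a massive Yang-Mills theory with universally coupled fermions keeps its form to all orders \cite{GJ}. The KSRF relation continues to be imposed as a consistency condition in applications \cite{SGMR}.

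In this letter we first derive the Yang-Mills structure and universality for an arbitrary number of fields. The divergences which obstruct renormalization can be written as sums of squares, so that they constrain all couplings at once. We then show that universality is necessary to all orders, which removes the $O(\hbar)$ uncertainty of Ref.~\cite{DSGJS}. Finally, we construct the chiral EFT whose existence was assumed there, and find that it does not require the KSRF relation.

We work in Euclidean space and use dimensional regularization with minimal subtraction. For $N$ real vector fields with a common mass $M$ we take
\begin{align}
{\cal L}_V&=\frac14F^a_{\mu\nu}F^a_{\mu\nu}+\frac{M^2}{2}\rho^a_\mu\rho^a_\mu
+\frac14K^{abcd}\rho^a_\mu\rho^b_\nu\rho^c_\mu\rho^d_\nu,\nonumber\\
F^a_{\mu\nu}&=\partial_\mu\rho^a_\nu-\partial_\nu\rho^a_\mu+C^{abc}\rho^b_\mu\rho^c_\nu .
\label{LV}
\end{align}
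Here $C^{abc}=-C^{acb}$, and $K$ has the symmetries of a curvature tensor. Otherwise these couplings are arbitrary. Apart from the mass term, Eq.~(\ref{LV}) is the most general parity-even Lagrangian of dimension four built from $\partial_\mu\rho^a_\nu-\partial_\nu\rho^a_\mu$ and $\rho^a_\mu\rho^b_\nu-\rho^a_\nu\rho^b_\mu$. For three fields this form is selected by the constraint analysis of Ref.~\cite{DGS}, and we adopt it for all $N$.

Any number of real scalars $\phi$ and Dirac fermions $\psi$ are included through
\begin{align}
{\cal L}_m&=\frac12(D_\mu\phi)^TD_\mu\phi+\frac12\phi^T(m_\phi^2+E)\phi\nonumber\\
&\quad+\bar\psi(\gamma_\mu D_\mu+m_\psi)\psi,\nonumber\\
D_\mu&=\partial_\mu+\rho^a_\mu T^a,\quad
E=w^{ab}\rho^a_\mu\rho^b_\mu+s^a\partial_\mu\rho^a_\mu .
\label{Lm}
\end{align}
The matrices $T^a_\phi$ are real and antisymmetric, the $T^a_\psi$ are anti-Hermitian, and $w^{ab}=w^{ba}$ and $s^a$ are real and symmetric. Except for axial couplings to fermions, Eq.~(\ref{Lm}) contains every dimensionless coupling of the vector fields to matter. Interactions among the matter fields, and all vector couplings with dimensionful constants, are collected in ${\cal L}_1$. As in the earlier work, the dimensionful constants are regarded as independent parameters, and the one-loop conditions are imposed at zeroth order in them.

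For any set of matrices $T^a$ we define
\begin{equation}
\Delta^{ab}=[T^a,T^b]-C^{cab}T^c .
\label{Delta}
\end{equation}
The matter coupling is called {\em universal} if $w=s=0$ and $\Delta_\phi=\Delta_\psi=0$. For the matrices $(T_V^b)^{ac}=C^{abc}$, the equation $\Delta_V=0$ is the Jacobi identity.

We use the notion of consistency of Refs.~\cite{DSGJS,DGS,UKS}, but need it only for vertex functions with external vector mesons:

(i) Their divergences of dimension four, i.e., those in which the numbers of fields and derivatives add up to four, can be absorbed in a linear field redefinition and in the couplings of Eq.~(\ref{LV}).

(ii) Relations among the renormalized couplings which follow from (i) also hold for the bare couplings. Otherwise a change of the renormalization scale would destroy them.

We write the pole of the one-loop effective action as
\begin{equation}
\Gamma_{\rm div}=-\frac I2\int d^4x\,P,\qquad I=\frac{1}{8\pi^2(4-d)},
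\end{equation}
and set $\|X\|^2={\rm tr}\,X^\dagger X$, with Lorentz indices summed. Real bosons with kinetic operator $-D^2+m^2+E$ contribute \cite{tHooft}
\begin{equation}
P=\frac12\|m^2+E\|^2-\frac1{12}\|\Omega_{\mu\nu}\|^2,
\label{heat}
\end{equation}
where $\Omega_{\mu\nu}=[D_\mu,D_\nu]$. The dimension-four term for Dirac fermions is $-\frac23\|\Omega_{\mu\nu}\|^2$. The matter loops therefore give
\begin{align}
P_m&=\frac12\|E\|^2-\frac1{12}\|\Omega^\phi_{\mu\nu}\|^2-\frac23\|\Omega^\psi_{\mu\nu}\|^2,
\label{Pm}\\
\Omega_{\mu\nu}&=F^a_{\mu\nu}T^a+\rho^a_\mu\rho^b_\nu\Delta^{ab}.
\label{Omega}
\end{align}

We begin with the constant background $\rho^a_\mu=n^a\delta_{\mu4}$. All dimension-four counterterms permitted by (i) vanish on it, so the divergence of order $n^4$ must vanish too. This extends to an arbitrary flavor direction $n$ the test of the diagonal four-point vertex used in Ref.~\cite{DGS}. With
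\begin{equation}
X^{ac}=C^{abc}n^b,\qquad Y^{bd}=K^{abcd}n^an^c,
\end{equation}
the terms of Eq.~(\ref{LV}) quadratic in the fluctuation $q_\mu$ are
\begin{align}
&\frac12\left[(\partial_4+X)q_i-\partial_iq_4\right]^2
+\frac14(\partial_iq_j-\partial_jq_i)^2\nonumber\\
&\quad+\frac12q_i^TYq_i+\frac{M^2}{2}q_\mu^Tq_\mu .
\label{quad}
\end{align}
Let $X_+$ and $X_-$ be the symmetric and antisymmetric parts of $X$. Then
\begin{align}
(\partial_4+X)^\dagger(\partial_4+X)&=-(\partial_4+X_-)^2+Q,\nonumber\\
Q&=X_+^2+[X_+,X_-],
\end{align}
and $Q$ is symmetric. At spatial momentum ${\bf k}$ the field $q_4$ mixes only with the longitudinal mode. Integrating it out multiplies the first term of Eq.~(\ref{quad}) for that mode by $M^2/({\bf k}^2+M^2)$. Up to factors independent of $n$, every mode thus has the kinetic operator $-(\partial_4+X_-)^2+{\bf k}^2+M^2+W$, with
\begin{equation}
W_T=Q+Y,\qquad W_L=Q+Y+\frac{{\bf k}^2}{M^2}\,Y
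\end{equation}
for the $d-2$ transverse modes and the longitudinal mode, respectively.

We expand the trace of the logarithm in $W$, which is quadratic in $n$. At zeroth and first order, $X_-$ drops out after diagonalizing it and shifting the frequency. The term of order $n^4$ is therefore the sum over modes of
\begin{equation}
-\frac14\int\frac{d^dp}{(2\pi)^d}\,\frac{{\rm tr}\,W^2}{(p^2+M^2)^2}.
\end{equation}
The numerators $1$, ${\bf k}^2$, and ${\bf k}^4$ produce the poles $I$, $-\frac32M^2I$, and $\frac{15}8M^4I$. The vector loop consequently gives
\begin{equation}
2P=3\,{\rm tr}(Q+Y)^2-3\,{\rm tr}[(Q+Y)Y]+\frac{15}{8}\,{\rm tr}\,Y^2 .
\nonumber
\end{equation}
Completing the square and adding Eq.~(\ref{Pm}), in which $\Omega_{\mu\nu}=0$ on this background, we obtain
\begin{equation}
P(n)=\frac32\Big\|Q+\frac Y2\Big\|^2+\frac9{16}\|Y\|^2+\frac12\|w^{ab}n^an^b\|^2 .
\label{Pn}
\end{equation}
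For three fields with a U(1) symmetry, the first two terms reproduce, up to normalization, Eqs.~(47) and (50) of Ref.~\cite{DGS} at equal masses.

Condition (i) requires each term of Eq.~(\ref{Pn}) to vanish for every $n$. This gives $w=0$, $Y=0$, and $Q=0$. A curvature tensor with vanishing sectional curvatures is zero, so $Y=0$ implies $K=0$. Since ${\rm tr}\,Q=\|X_+\|^2$, we also have $X_+=0$. Hence
\begin{equation}
K=0,\quad w=0,\quad C^{abc}\ \mbox{totally antisymmetric}.
\label{step1}
\end{equation}

Next, we take an arbitrary background and use Eq.~(\ref{step1}). The quadratic Lagrangian of the vector fluctuations is
\begin{equation}
\frac14(D_\mu q_\nu-D_\nu q_\mu)^2+\frac12F^a_{\mu\nu}C^{abc}q^b_\mu q^c_\nu+\frac{M^2}2q_\mu^Tq_\mu,
\label{quad2}
\end{equation}
where $D_\mu=\partial_\mu+\rho^a_\mu T_V^a$ is an O($N$) connection. Its curvature $\Omega^V_{\mu\nu}$ is given by Eq.~(\ref{Omega}). Equation (\ref{quad2}) is O($N$) gauge invariant if $G_{\mu\nu}=F^a_{\mu\nu}T_V^a$ is treated as an independent tensor. Its dimension-four divergence is thus a combination of ${\rm tr}\,\Omega^V\Omega^V$, ${\rm tr}\,\Omega^VG$, and ${\rm tr}\,GG$. We need only the first coefficient and may set $G=0$.

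To find it, we introduce a Stueckelberg field by $q_\mu\to q_\mu+D_\mu\chi/M$ and add the gauge-fixing term $\frac12(D_\mu q_\mu+M\chi)^2$. The ghost operator is $-D^2+M^2$, and the Lagrangian becomes
\begin{align}
&\frac12q_\mu^T(-D^2+M^2)q_\mu+\frac12\chi^T(-D^2+M^2)\chi\nonumber\\
&+\frac12q_\nu^T\Omega^V_{\mu\nu}q_\mu+\frac{(\Omega^V_{\mu\nu}\chi)^2}{4M^2}
+\frac1M(D_\mu q_\nu)^T\Omega^V_{\mu\nu}\chi .
\label{stueck}
\end{align}
In units of $\|\Omega^V_{\mu\nu}\|^2$, the first line and the ghosts contribute $-(4+1-2)/12$ to $P$. By Eq.~(\ref{heat}), the next two terms contribute $1/2$ each, the latter through its cross term with $M^2$. The last term enters at second order. Its integral has the numerator $p_\mu p_\alpha$ and the pole $-\frac12M^2I\delta_{\mu\alpha}$, and it contributes $-1/2$. The sum is
\begin{equation}
P_V=\frac14\|\Omega^V_{\mu\nu}\|^2+\mbox{terms containing }G .
\label{PV}
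\end{equation}

The only source of a divergence $(\partial_\mu\rho_\mu)^2$ is now $\|E\|^2$, so (i) gives $s=0$. The remaining terms of $P_m+P_V$ split uniquely into the structures $FF$, $F\rho\rho$, and $\rho\rho\rho\rho$ \cite{f1}. By (ii), the bare $K$ vanishes. A linear field redefinition and a shift of $C$ generate, at first order, only the first two structures. The third one must therefore cancel in $P_m+P_V$. We read it off from Eqs.~(\ref{Pm}), (\ref{Omega}), and (\ref{PV}), choosing $\rho_1$ and $\rho_2$ along the flavor axes $a$ and $b$. The result is
\begin{equation}
3\|\Delta_V^{ab}\|^2=\|\Delta_\phi^{ab}\|^2+8\|\Delta_\psi^{ab}\|^2
\label{balance}
\end{equation}
for every pair $a,b$.

In other words, {\em in a consistent theory the self-couplings satisfy the Jacobi identity if and only if all matter couplings are universal}. The Jacobi identity follows from Eq.~(\ref{step1}) in two important cases. For $N=3$, a totally antisymmetric $C^{abc}$ equals $g\epsilon^{abc}$, even if no isospin symmetry is assumed. For the adjoint multiplet of a compact simple flavor group, it is proportional to the structure constants. For general $N$, it follows from Eq.~(\ref{balance}) if the vector mesons are also consistent without matter. In all three cases ${\cal L}_V$ is a massive Yang-Mills Lagrangian, and the matter fields couple through a representation of its Lie algebra.

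To compare with earlier results, let $C^{abc}=gf^{abc}$ and let the $i$th multiplet have $T^a=h_it^a$, where $[t^a,t^b]=f^{abc}t^c$. Then $\Delta^{ab}=h_i(h_i-g)f^{abc}t^c$. The $F\rho\rho$ term of Eq.~(\ref{Pm}) is proportional to $\sum_i\nu_ih_i^2(h_i-g)$, with positive weights $\nu_i$. For the pion alone, its vanishing is the condition of Ref.~\cite{DSGJS}. For two or more multiplets with free couplings, that condition has a continuum of nonuniversal solutions. Equation (\ref{balance}) instead reads
\begin{equation}
\sum_i\nu_ih_i^2(h_i-g)^2=0,
\end{equation}
so that each multiplet either decouples or has $h_i=g$. For a single fermion multiplet this is the result of Ref.~\cite{UKS}.

We now show that the nontrivial solution receives no loop corrections. Let the theory have a global symmetry under a compact simple group, with $C^{abc}=gf^{abc}$, $g\neq0$, and $K=0$. We write $T^a=gt^a+\delta T^a$ and denote the deviations $(\delta T,w,s)$ collectively by $\delta$. They are formal power series in $\hbar$ without constant term. We assume that ${\cal L}_1$ is invariant under the local version of the symmetry, and count its couplings involving $\rho$ as $O(\hbar)$, with finitely many at each order. Consistency now means that the dimension-four vector part of the bare Lagrangian has the Yang-Mills form
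\begin{equation}
\frac{Z_\rho}{4}\left(F^a_{\mu\nu}+\eta\,gf^{abc}\rho^b_\mu\rho^c_\nu\right)^2,
\quad 1+\eta=\frac{g_0\sqrt{Z_\rho}}{g}.
\label{bare}
\end{equation}
No restriction is placed on the other counterterms. We expand the counterterms in powers of $\delta$.

At zeroth order the result is that of Ref.~\cite{GJ}. We recall the reason, because it applies to any fields on which the group acts linearly. Split each field into a background and a fluctuation, $\rho=\bar\rho+q$. One-particle-irreducible diagrams involve only terms at least quadratic in the fluctuations, so the mass term enters as $M^2q^2/2$. All these terms are invariant under local transformations for which $\bar\rho$ is a connection and $q$ a tensor. Dimensional regularization preserves this invariance, and the poles which remain after subtracting subdivergences are local \cite{Collins}. By induction on the number of loops, all counterterms are gauge invariant. Their dimension-four vector part is a multiple of $F^a_{\mu\nu}F^a_{\mu\nu}$.

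At first order in $\delta$, the Lagrangian has the form
\begin{equation}
O_0+\rho^a_\mu O^a_\mu+\rho^a_\mu\rho^b_\mu O^{ab},
\label{first}
\end{equation}
where $O_0$ is gauge invariant and $O^a_\mu$ and $O^{ab}$ are gauge-covariant local operators. The term containing $s^a$ takes this form after an integration by parts, because $f^{abc}\rho^a_\mu\rho^b_\mu=0$. Substituting $\rho=\bar\rho+q$ leaves covariant operators multiplied by $1$, $\bar\rho^a_\mu$, or $\bar\rho^a_\mu\bar\rho^b_\mu$. These explicit factors act as external sources. A diagram with one insertion is linear in the source, and its subtracted pole is local and covariant. After derivatives are moved off the source, the pole again has the form (\ref{first}). By induction, this holds for the first-order counterterms at every loop order.

For the dimension-four vector part of Eq.~(\ref{first}) there are few possibilities. We have $O_0\propto F^a_{\mu\nu}F^a_{\mu\nu}$ and $O^a_\mu\propto(D_\nu F_{\nu\mu})^a$. No covariant Lorentz scalar of dimension two can be built from $\rho$, so $O^{ab}$ does not contribute. After an integration by parts, only the structures $FF$ and $F\rho\rho$ remain. Thus, {\em at all loop orders, the terms without a factor $F$ are at least quadratic in $\delta$}.

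Suppose now that $\delta=\hbar^k\delta_k+\dots$ with $k\geq1$ and $\delta_k\neq0$. The $F\rho\rho$ term of Eq.~(\ref{bare}) requires at least one loop and one power of $\delta$, so $\eta=O(\hbar^{k+1})$. The only term of Eq.~(\ref{bare}) without a factor $F$ is proportional to $\eta^2$ and is therefore $O(\hbar^{2k+2})$. The counterterms without a factor $F$, however, begin at order $\hbar^{2k+1}$. There they are given by the one-loop expression (\ref{Pm}), taken to second order in $\delta_k$, and they must vanish.

The two-point function then gives $s_k=0$, and the background $n^a\delta_{\mu4}$ gives $w_k=0$. The remaining scalar and fermion terms have the same sign, so $\Delta_\phi$ and $\Delta_\psi$ both vanish at order $\hbar^k$. Global symmetry implies $[t^a,\delta T^b]=f^{abc}\delta T^c$, and Eq.~(\ref{Delta}) becomes
\begin{equation}
\Delta^{ab}=\hbar^kgf^{abc}\delta T_k^c+O(\hbar^{k+1}).
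\end{equation}
Since the group is simple, $\delta T_k=0$, which contradicts $\delta_k\ne0$. We conclude that
\begin{equation}
T^a=gt^a,\qquad w=s=0
\label{exact}
\end{equation}
{\em is necessary for consistency to all orders}. By the zeroth-order argument it is also sufficient.

Let us turn to chiral symmetry and the KSRF relation. We write $U=u^2=\exp(i\pi^a\tau^a/F_\pi)$, with $U\to RUL^\dagger$. For fields $r_\mu=r^a_\mu\tau^a/2$ and $l_\mu=l^a_\mu\tau^a/2$ we define
\begin{align}
V_\mu+A_\mu&=u^\dagger(r_\mu+i\partial_\mu)u,\nonumber\\
V_\mu-A_\mu&=u(l_\mu+i\partial_\mu)u^\dagger .
\label{VA}
\end{align}
The values at $r=l=0$ are denoted by a circle. In isovector notation,
\begin{equation}
\mathring V_\mu=-\frac{\pi\times\partial_\mu\pi}{2F_\pi^2}+\dots,\qquad
\mathring A_\mu=-\frac{\partial_\mu\pi}{F_\pi}+\dots .
\end{equation}
In Weinberg's parametrization \cite{Weinberg}, which was used in Ref.~\cite{DSGJS}, $V_\mu=g\rho_\mu$ is an independent field, and the Lagrangian is \cite{f2}
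\begin{align}
{\cal L}_W&={\cal L}_0+\frac{F_\pi^2}{2}\mathring A^2+g_A\mathring A\cdot j+\frac b2(V-\mathring V)^2,\nonumber\\
{\cal L}_0&=\frac{V^a_{\mu\nu}V^a_{\mu\nu}}{4g^2}+\bar\Psi[\gamma_\mu(\partial_\mu-iV_\mu)+m]\Psi .
\label{LW}
\end{align}
Here $V_{\mu\nu}$ is the field strength of $V_\mu$, $j^a_\mu$ is the axial current of the nucleon $\Psi$, and $b=M^2/g^2$. With
\begin{equation}
\kappa=\frac{M^2}{g^2F_\pi^2},
\end{equation}
we have $g_{\rho\pi\pi}=\kappa g/2$, and the KSRF relation is $\kappa=2$.

Equation (\ref{LW}) has no $\rho\rho\pi\pi$ vertex. In the notation of Eq.~(\ref{Lm}) this means $w^{ab}=\frac12\{T^a,T^b\}$, and Eq.~(\ref{Pn}) gives
\begin{equation}
P(n)=g_{\rho\pi\pi}^4(n^an^a)^2 .
\end{equation}
Condition (i) thus fails for the four-$\rho$ vertex for every $g_{\rho\pi\pi}\neq0$, including the KSRF value. The divergence can be absorbed by chirally invariant operators quartic in $V-\mathring V$, as is known from hidden local symmetry \cite{Tanabashi}. If such operators are admitted, however, there is no symmetry reason to exclude $V_{\mu\nu}\cdot(V-\mathring V)_\mu\times(V-\mathring V)_\nu$. This operator absorbs the divergence from which the condition of Ref.~\cite{DSGJS} was derived.

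Consistency and chiral symmetry can nevertheless be reconciled by a different choice of fields. We take $r_\mu$ and $l_\mu$ as independent variables, define $V$ and $A$ by Eq.~(\ref{VA}), and consider
\begin{equation}
{\cal L}'={\cal L}_0+\frac{\hat F^2}{2}A^2+\hat g_AA\cdot j+c\,j^2+\frac b4(r^2+l^2).
\label{Lprime}
\end{equation}
This is a massive Yang-Mills Lagrangian in which the axial field has no kinetic term. Changes of variables of this type underlie the known equivalence of vector-meson formalisms \cite{Birse}. From Eq.~(\ref{VA}),
\begin{equation}
\frac12(r^2+l^2)=(V-\mathring V)^2+(A-\mathring A)^2 .
\end{equation}
The change from $(r,l)$ to $(V,A)$ has a constant Jacobian, and the integral over $A$ is Gaussian, with stationary point $A=(b\mathring A-\hat g_Aj)/(\hat F^2+b)$. It yields exactly ${\cal L}_W$ if
\begin{equation}
\hat F^2=\frac{b}{\kappa-1},\quad \hat g_A=\frac{\kappa g_A}{\kappa-1},\quad
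c=\frac{\hat g_A^2}{2(\hat F^2+b)} .
\end{equation}
This choice is possible, with $\hat F^2>0$, for every $\kappa>1$.

Now define $g\rho'_\mu=(r_\mu+l_\mu)/2$ and $\alpha_\mu=(r_\mu-l_\mu)/2$. The last term of Eq.~(\ref{Lprime}) equals $M^2\rho'^2/2+b\alpha^2/2$, and $\alpha_\mu$ is a tensor under local isospin transformations. Hence ${\cal L}'$ is invariant under these transformations, except for the mass term of $\rho'$. This property survives the elimination of $\alpha_\mu$, which is local at each order in the fields. The field $\rho'$ therefore couples to pions and nucleons as in Eq.~(\ref{exact}).

It remains to show that the counterterms can be chosen to respect both this property and chiral symmetry. For that purpose we make all transformations linear. We introduce a scalar $\sigma$ and use $\Sigma=\sigma U\to R\Sigma L^\dagger$ as the variable. We also introduce two Dirac doublets, $\psi_1\to R\psi_1$ and $\psi_2\to L\psi_2$, and set
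\begin{equation}
\Psi=\frac{u^\dagger\psi_1+u\psi_2}{\sqrt2},\qquad
\Psi'=\frac{u^\dagger\psi_1-u\psi_2}{\sqrt2}.
\end{equation}
To ${\cal L}'$ we add $\mu^4(\sigma-1)^2/2+m\bar\Psi'\Psi'$, with an arbitrary mass $\mu$. The new fields $\sigma$ and $\Psi'$ neither propagate nor interact, and the Jacobian is ultralocal and equals one in dimensional regularization. The theory is thus unchanged.

Parity and local ${\rm SU(2)}\times{\rm SU(2)}$ now act linearly on the matter fields. The latter is broken only by the quadratic mass term of $r$ and $l$. The transformations contain no $\gamma_5$, so they are preserved by the regularization. The zeroth-order argument given above applies, and all counterterms are locally chirally invariant. They are treated as perturbations, so that $\alpha$, $\sigma$, and $\Psi'$ can still be eliminated order by order. The result is a chirally invariant EFT of $\pi$, $\Psi$, and $\rho'$ whose only term violating local isospin symmetry is the $\rho'$ mass term. {\em For every $\kappa>1$, this theory is renormalizable and universal to all orders.} In particular, consistency and chiral symmetry together do not imply the KSRF relation.

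The reason can be seen in the relation between the two fields. At lowest order $\alpha_\mu=\partial_\mu\pi/(\kappa F_\pi)$, while Eq.~(\ref{VA}) gives $V=g\rho'+\mathring V-\alpha\times\pi/F_\pi+\dots$. Up to terms with three or more fields,
\begin{equation}
\rho_\mu=\rho'_\mu+\frac{g(2-\kappa)}{2M^2}\,\pi\times\partial_\mu\pi .
\end{equation}
Inserting this in the kinetic term produces the dimension-six operator
\begin{equation}
\frac{g(2-\kappa)}{2M^2}\,F'_{\mu\nu}\cdot(\partial_\mu\pi\times\partial_\nu\pi).
\label{dim6}
\end{equation}
For a pion pair of invariant mass $m_{\pi\pi}$, the tree-level $\rho'\pi\pi$ coupling is then $g[1-(1-\kappa/2)m_{\pi\pi}^2/M^2]$. It equals $g$ at zero momentum, as for the field-current identity of Ref.~\cite{LZ}, and $\kappa g/2$ on the mass shell. The KSRF relation follows only if the coupling $g$ of one parametrization is equated with the coupling $\kappa g/2$ of the other. This amounts to omitting the operator (\ref{dim6}), which renormalizability does not require.

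We would like to point out the limits of these results. We have assumed equal vector masses, whereas Refs.~\cite{DGS,Gegelia} also treat unequal masses for three fields. Matter of spin greater than one half is not covered by the necessity proofs. Outside the three cases listed after Eq.~(\ref{balance}), we have not excluded solutions with both sides nonzero. Power divergences are set to zero by the regularization. Finally, as the last example shows, universality concerns the dimensionless couplings in a given parametrization of the fields (see also Ref.~\cite{BL}). It extends to on-shell couplings to the extent that operators such as (\ref{dim6}) are small.

To summarize, for any number of degenerate vector mesons with scalar and fermionic matter, one-loop consistency leads to Eqs.~(\ref{step1}) and (\ref{balance}). For the $\rho$ triplet these imply both the Yang-Mills self-interaction and the universality of all matter couplings, without isospin symmetry or $g_{\rho NN}=g$ as an input. With flavor symmetry and gauge-invariant higher-dimensional terms, universality is exact to all orders. A consistent chiral EFT of pions, nucleons, and $\rho$ mesons with this property exists for a continuous range of $M^2/(g^2F_\pi^2)$, so the KSRF relation requires additional dynamical input.

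\begin{thebibliography}{99}
\bibitem{f1}
Here $FF$ stands for $F^a_{\mu\nu}F^b_{\mu\nu}$ and $F\rho\rho$ for $F^a_{\mu\nu}\rho^b_\mu\rho^c_\nu$, with constant coefficients. The three coefficients are fixed successively by the terms with two, three, and four fields. Total derivatives cause no ambiguity, because every nonzero total derivative of a cubic term contains $\partial_\mu\rho^a_\mu$.
\bibitem{f2}
The pion mass term is not displayed. It is invariant under local isospin transformations, and it is included in the chiral argument in the usual way, through a linearly transforming external field.
\end{thebibliography}

\end{document}
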